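\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Areas of balls and surfaces of bounded integral curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Alexandrov's surfaces of bounded integral curvature by the areas of metric balls. An infinitesimally Euclidean length surface belongs to this class if and only if the areas of its $r$-balls exceed $\pi r^2$ by $O(r^4)$ on average. In particular, every such surface of locally finite metric-measure curvature has bounded integral curvature. We also derive sharp lower curvature bounds from an averaged Bishop inequality.
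\end{abstract}

\maketitle

\section{Introduction and statement of main results}

On a smooth surface, a ball of radius $r$ around a point of Gauss curvature $K$ has area $\pi r^2-\frac{\pi}{12}Kr^4+o(r^4)$. The natural class of singular surfaces whose curvature still exists as a measure consists of Alexandrov's surfaces of bounded integral curvature \cite{AZ}, \cite{Res}. It contains polyhedra, convex surfaces, and surfaces with a one-sided curvature bound. Areas of balls make sense in every metric space, and it is a basic question whether they recognize this class.

Kapovitch--Lytchak--Petrunin \cite{KLP} turned the expansion above into a definition. Denote by $\hm^2$ the Hausdorff $2$-measure on a metric surface $X$ and set $b_r(x):=\hm^2(B(x,r))$. Then $X$ has \emph{locally finite metric-measure curvature} if the signed measures
\[
r^{-2}\Big(1-\frac{b_r}{\pi r^2}\Big)\hm^2
\]
have locally bounded total variation as $r\to0$. Using the theory of bounded integral curvature, they verified this property for Alexandrov surfaces without boundary. To our knowledge, it has remained open whether finite metric-measure curvature conversely forces bounded integral curvature. The closest result is a recent theorem of Lytchak--Stadler \cite{LS}. It characterizes surfaces of curvature at least $\kappa$ by the Bishop inequality $b_r(x)\le v_\kappa(r)$, imposed at every point and locally uniformly for small $r$. Here $v_\kappa(r)$ is the area of an $r$-ball in the model plane of curvature $\kappa$.

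The purpose of this paper is to answer the question. Since $b_r\equiv\pi r^2$ in every normed plane, Finsler surfaces have to be excluded. As in \cite{LS}, this is done by the property (ET), recalled in Section~\ref{sec:prelim}. A \emph{length surface} is a length space homeomorphic to a $2$-manifold without boundary. We define the \emph{excess} by
\[
e_r(x):=\max\Big\{\frac{b_r(x)}{\pi r^2}-1,\,0\Big\}.
\]

\begin{thm}\label{thm:main}
Let $X$ be a length surface of locally finite Hausdorff $2$-measure. Then $X$ has bounded integral curvature if and only if $X$ has property {\rm (ET)} and
\begin{equation}\label{eq:V}
\limsup_{r\to0}\frac1{r^2}\int_K e_r\,d\hm^2<\infty\qquad\text{for every compact }K\subset X.
\end{equation}
\end{thm}

No lower bound on the areas of balls is assumed, and cusps are allowed. The rate $r^2$ is optimal: by Example~\ref{ex:sharp} it cannot be multiplied by any function which tends to infinity as $r\to 0$.

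\begin{cor}\label{cor:mm}
A length surface with property {\rm (ET)} and locally finite metric-measure curvature has bounded integral curvature.
\end{cor}

The method also gives sharp bounds on the curvature measure. The next result replaces the pointwise hypothesis of \cite{LS} by an asymptotic one in the mean.

\begin{thm}\label{thm:kappa}
Let $X$ be a length surface of locally finite Hausdorff $2$-measure with property {\rm (ET)} and let $\kappa\in\R$. Suppose that
\[
\int_K\max\{b_r-v_\kappa(r),0\}\,d\hm^2=o(r^4)\qquad\text{as }r\to0
\]
for every compact $K\subset X$. Then $X$ has bounded integral curvature and its curvature measure satisfies $\omega\ge\kappa\cdot\hm^2$.
\end{thm}

We now describe the approach. Condition \eqref{eq:V} implies a quadratic upper bound for the areas of all small balls. The uniformization theory of metric surfaces \cite{Raj}, \cite{LW20}, \cite{MW} then provides \emph{conformal charts} $\Phi\colon D\to X$ with conformal factors $f\in L^2(D)$, see Definition~\ref{def:chart}. Here $D$ is the open unit disc. The main ingredient in the proof of Theorem~\ref{thm:main} is:

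\begin{thm}\label{thm:analytic}
Let $X$ be a length surface of locally finite Hausdorff $2$-measure satisfying \eqref{eq:V}, and let $\Phi$ be a conformal chart with conformal factor $f$. Then $\log f\in L^1_{\rm loc}(D)$ and $\omega:=-\Delta\log f$ is a signed Radon measure. If $U\Subset U'\Subset D$ are concentric open discs and
\begin{equation}\label{eq:M}
\limsup_{r\to0}\frac1{r^2}\int_{\Phi(U')}e_r\,d\hm^2<M\le M_0,
\end{equation}
then $\omega^-(U)\le CM$, where $C$ depends only on $M_0$.
\end{thm}

The conformal factor describes the lengths of almost all curves only. The second ingredient excludes shortcuts along the remaining ones. We write $d_W$ for the length metric with line element $e^W|dz|$.

\begin{thm}\label{thm:ident}
In the situation of Theorem~\ref{thm:analytic}, set $W:=\log f$ and $G:=\{z\in D:\omega(\{z\})<2\pi\}$. Then $\Phi\colon(G,d_W)\to X$ is a local isometry.
\end{thm}

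The general scheme of finding a chart, studying $f$, and identifying the metric is that of \cite{LW18} and \cite{LS}. The analysis of $f$ in \cite{LS} compares length and area along Euclidean rays and then tests $\log f$ from below at individual points. It relies on the area bound at every center. Under \eqref{eq:V}, the function $\log f$ can be unbounded in both directions on every open set, so a different argument is needed. We prove a mean value inequality over metric balls for the functions $e^{2h}f^{-2}$ with $h$ subharmonic. Its error is $O(r^2)$ in $L^1$. We absorb this error by a logarithmic potential of bounded mass and obtain an exact maximum principle at each scale $r$, which survives as $r\to0$.

The paper is organized as follows. Section~\ref{sec:prelim} collects the results we quote. The mean value inequality is proved in Section~\ref{sec:mean} and the maximum principle in Section~\ref{sec:max}. Sections~\ref{sec:limit} and \ref{sec:ident} contain the proofs of Theorems~\ref{thm:analytic} and \ref{thm:ident}. In Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:main} and \ref{thm:kappa}.

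\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}
Open balls in a metric space $(X,d)$ are denoted by $B(x,r)$ and open Euclidean discs in $\C$ by $D(z,\rho)$. The Lebesgue measure of $E\subset\C$ is $|E|$. For Sobolev maps into metric spaces and their approximate metric derivatives we refer to \cite{LW17}. A space $X$ has \emph{property} (ET) if, for every $W^{1,2}$-map from $D$ into a compact subset of $X$, almost every approximate metric derivative is a Euclidean seminorm.

\begin{lem}\label{lem:quadratic}
Let $V\subset X$ be open and suppose $\int_Ve_r\,d\hm^2\le M_0r^2$ for all $r<r_0$. If $2r<r_0$ and $B(x,r)\subset V$ has finite measure, then $b_r(x)\le\Lambda r^2$, where $\Lambda:=4\pi+4\sqrt{\pi M_0}$.
\end{lem}

\begin{proof}
Set $\beta:=b_r(x)/r^2$. Every $y\in B(x,r)$ satisfies $b_{2r}(y)\ge b_r(x)$. Integrating $e_{2r}$ over $B(x,r)$ gives $\beta(\frac\beta{4\pi}-1)\le4M_0$, and hence $\beta\le\Lambda$.
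\end{proof}

If $h$ is subharmonic on $\C$ and $\varphi\in W^{1,2}(\C)$ has compact support, then
\begin{equation}\label{eq:BR}
4\pi\int\varphi^2e^{2h}\,dz\le\Big(\int|\nabla\varphi|\,e^h\,dz\Big)^2.
\end{equation}
This is the Sobolev form of the isoperimetric inequality of Carleman and Beckenbach--Rad\'o \cite{BR}. Subharmonic functions are never identically $-\infty$ in this paper.

\subsection{Surfaces of bounded integral curvature}
A length surface has \emph{bounded integral curvature} if, locally, its metric is a uniform limit of Riemannian metrics with uniformly bounded total absolute curvature. It then carries a signed curvature measure $\omega=\omega^+-\omega^-$. A point with $\omega(\{x\})=2\pi$ is a \emph{cusp}. We use the following classical facts, see \cite{AZ}, \cite{Res} and the survey \cite{Tro}.

\begin{enumerate}
\item[(A)] Let $W$ be locally a difference of subharmonic functions on a domain $G\subset\C$, and suppose $\omega:=-\Delta W$ has no atom of mass $\ge2\pi$. Let $d_W(x,y)$ be the infimum of $\int_\gamma e^W$ over rectifiable curves in $G$ from $x$ to $y$. Then $d_W$ is a length metric inducing the topology of $G$, and the infimum may be taken over polygonal lines. The surface $(G,d_W)$ has bounded integral curvature, curvature measure $\omega$, and Hausdorff measure $e^{2W}dz$. Away from cusps, every surface of bounded integral curvature is locally of this form.

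\item[(B)] Let $d_k$ be metrics of bounded integral curvature on a surface, with $|\omega_k|$ locally uniformly bounded. If they converge locally uniformly to a length metric inducing the same topology, then the limit has bounded integral curvature and its curvature measure is the weak limit of $\omega_k$.

\item[(C)] If $X$ has bounded integral curvature and $B(x,2r)$ is relatively compact, then $b_r(x)\le\pi r^2+\frac12\,\omega^-(B(x,2r))\,r^2$. This is a consequence of Fiala's inequality, see also \cite{Shi}.
\end{enumerate}

In (A) and below, $W$ stands for the representative which is locally the sum of a harmonic function and the logarithmic potential of $\omega$. It is defined outside a set of zero length.

\begin{lem}\label{lem:bilip}
For every $\delta>0$ there is $\eps(\delta)\in(0,\pi/2)$ with the following property. If $W$ is as in {\rm (A)} and $|\omega|(\{z_0\})<\eps(\delta)$, then some neighborhood $V$ of $z_0$ admits an open embedding $\iota\colon V\to\C$ with
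\[
d_W(x,y)\le|\iota(x)-\iota(y)|\le(1+\delta)\,d_W(x,y).
\]
\end{lem}

\begin{proof}
Restrict $\omega$ to a disc around $z_0$ of $|\omega|$-measure less than $\eps$ and set $P(z):=-\frac1{2\pi}\int\log|z-y|\,d\omega(y)$, the integral being taken over this disc. The plane $(\C,d_P)$ is complete. By the theorem of Bonk--Lang \cite{BL} it is biLipschitz to the Euclidean plane with constant $\big(\frac{2\pi+\eps}{2\pi-\eps}\big)^{1/2}$. The function $W-P$ is harmonic near $z_0$, hence almost constant on a small neighborhood. The claim follows after rescaling.
\end{proof}

\subsection{Conformal parametrizations}

\begin{defn}\label{def:chart}
A \emph{conformal chart} of a length surface $X$ is an open embedding $\Phi\colon D\to X$ of class $W^{1,2}$ whose approximate metric derivative equals $f(z)|\cdot|$ for almost every $z$, where $f\in L^2(D)$ is positive almost everywhere.
\end{defn}

\begin{thm}\label{thm:chart}
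Let $X$ be a length surface with property {\rm (ET)}. Suppose that for each compact $K\subset X$ there is $L$ such that $b_r(x)\le Lr^2$ for all $x\in K$ and all sufficiently small $r$, uniformly in $x$. Then every point of $X$ lies in the image of a conformal chart.
\end{thm}

This is \cite[Proposition 3.1]{LS}, whose proof uses the Bishop inequality only through the quadratic bound. We recall how it follows from published results. Choose a closed Jordan domain with rectifiable boundary around the point \cite{CR} and give it its length metric. Its boundary is spanned by a continuous disc of minimal Reshetnyak energy \cite{MW}, which is weakly conformal by (ET), see \cite[Section 11]{LW17}. By Lytchak--Wenger \cite[Theorems 1.2 and 3.6]{LW20}, such a minimizer is monotone and, due to the quadratic bound, a homeomorphism. Its inverse has Lusin's property (N) by the results of Rajala \cite{Raj}, so that $f>0$ almost everywhere.

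Given a conformal chart, we identify $D$ with its image. Thus $D$ carries both the metric $d$ and the Euclidean metric. The words ``almost every'' and ``$\esssup$'' refer to Lebesgue measure. We will use three standard properties, see \cite{LW17}.

First, $g=d(x,\cdot)$ belongs to $W^{1,2}(D)$ and satisfies $|\nabla g|\le f$. Moreover, the endpoints of almost every translate $\sigma$ of a given segment are at distance at most $\int_\sigma f$.

Second, by the area formula there is a Borel set $D_0\subset D$ of full Lebesgue measure on which $0<f<\infty$ and $\hm^2=f^2dz$. Setting $F:=f^{-2}$ on $D_0$ and $F:=0$ elsewhere, we have
\begin{equation}\label{eq:measures}
dz=F\,d\hm^2\qquad\text{and}\qquad f^2dz\le\hm^2.
\end{equation}
We do not know a priori that $\hm^2(D\setminus D_0)=0$.

Third, almost every $x\in D_0$ is \emph{good}: the function $f$ is approximately continuous at $x$, and $d(x,y)/|x-y|$ has approximate limit $f(x)$ as $y\to x$.

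\section{A mean value inequality on metric balls}\label{sec:mean}

In Sections~\ref{sec:mean}--\ref{sec:limit} we work in the setting of Theorem~\ref{thm:analytic}. Fix discs $U\Subset U_1\Subset U_2\Subset U'$. All radii are assumed so small that $\int_{U'}e_r\,d\hm^2\le Mr^2$ and that the balls and discs occurring below, if centered in one of these four discs, are relatively compact in the next. By Lemma~\ref{lem:quadratic} we may assume $b_r\le\Lambda r^2$ on $U_2$. The letter $C$ denotes constants depending only on $M_0$.

For $x\in U_2$ and a subharmonic function $h$ on $\C$ we set
\[
A_h(x,r):=\int_{B(x,r)}e^{2h}\,dz\qquad\text{and}\qquad\beta_r(x):=\max\{b_r(x),\pi r^2\}.
\]
The goal of this section is Proposition~\ref{prop:mean}. We begin with a length--area estimate.

\begin{lem}\label{lem:growth}
For $0<s<t$ we have
\begin{equation}\label{eq:growth}
\log\frac{A_h(x,t)}{A_h(x,s)}\ge\frac{4\pi(t-s)^2}{b_t(x)}.
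\end{equation}
Suppose moreover that $x$ is good and that $h$ is finite and continuous at $x$. If $b_s(x)\le\pi s^2(1+\epsilon(s))$ for all $s\le t$ and $\epsilon(s)/s$ is integrable on $(0,t)$, then
\begin{equation}\label{eq:sharp}
\log\frac{A_h(x,t)}{\pi t^2}\ge\log\big(e^{2h(x)}F(x)\big)-\epsilon(t)-2\int_0^t\epsilon(s)\frac{ds}s.
\end{equation}
\end{lem}

\begin{proof}
Write $A(s)=A_h(x,s)$, $b(s)=b_s(x)$ and $g=d(x,\cdot)$. Apply \eqref{eq:BR} to $\varphi=\min\{1,(s+\delta-g)^+/\delta\}$. By \eqref{eq:measures} and the Cauchy--Schwarz inequality,
\[
4\pi A(s)\le\Big(\frac1\delta\int_{\{s<g<s+\delta\}}fe^h\,dz\Big)^2\le\frac{b(s+\delta)-b(s)}\delta\cdot\frac{A(s+\delta)-A(s)}\delta.
\]
Hence $4\pi A\le b'A'$ almost everywhere. As $A$ is positive and nondecreasing, we obtain
\[
\log\frac{A(t)}{A(s)}\ge\int_s^t\frac{4\pi}{b'(\tau)}\,d\tau.
\]
Another application of the Cauchy--Schwarz inequality yields \eqref{eq:growth}.

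Next, $4\pi/b'\ge4/\tau-b'/(\pi\tau^2)$. Put $\theta(\tau):=b(\tau)/\pi\tau^2$. Since $b$ is nondecreasing, integration by parts gives
\[
\int_s^t\frac{b'(\tau)}{\pi\tau^2}\,d\tau\le\theta(t)-\theta(s)+2\int_s^t\theta(\tau)\frac{d\tau}\tau.
\]
Therefore
\[
\log\frac{A(t)}{\pi t^2}\ge\log\frac{A(s)}{\pi s^2}+\theta(s)-\theta(t)-2\int_s^t(\theta(\tau)-1)\frac{d\tau}\tau.
\]
If $x$ is good, then $B(x,s)$ contains the disc $D(x,s/f(x))$ up to a set of Lebesgue measure $o(s^2)$. Thus $\liminf_{s\to0}\theta(s)\ge1$ and $\liminf_{s\to0}A(s)/\pi s^2\ge e^{2h(x)}F(x)$. Letting $s\to0$ proves \eqref{eq:sharp}.
\end{proof}

Metric balls may be far from round in the chart. The next lemma is a substitute for roundness.

\begin{lem}\label{lem:circles}
There is $c\in(0,1/4)$, depending only on $M_0$, with the following property. Let $x\in U_2$ and $T:=\sup\{|z-x|:z\in B(x,2cr)\}$. Then $|B(x,r)|\ge\pi T^2/4$, and for every subharmonic $h$ we have
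\[
\int_{B(x,r)\setminus D(x,T/2)}e^{2h}\,dz\ge\frac12A_h(x,r).
\]
\end{lem}

\begin{proof}
Set $L:=\log\frac1{2c}$ and $\varphi:=\min\{1,L^{-1}\log^+(g/2cr)\}$, where $g=d(x,\cdot)$. The quadratic area bound gives
\[
\int|\nabla\varphi|^2dz\le\frac1{L^2}\int_{\{2cr<g<r\}}g^{-2}\,d\hm^2\le\frac{\Lambda(1+2L)}{L^2}.
\]
Choose $c$ so small that the right-hand side is at most $1/8\pi$.

The ball $B(x,2cr)$ is connected, so it meets each circle $\partial D(x,\tau)$ with $\tau<T$. If such a circle is not contained in $B(x,r)$, then $\varphi$ takes the values $0$ and $1$ on it. For almost every such $\tau$, the integral of $|\nabla\varphi|^2$ over the circle is therefore at least $1/(2\pi T)$. Hence these $\tau$ form a set of measure at most $T/4$. It follows that $\partial D(x,\tau)\subset B(x,r)$ for a set of $\tau\in(T/2,T)$ of measure at least $T/4$. This proves the first claim.

The mean $m(\tau)$ of the subharmonic function $e^{2h}$ over $\partial D(x,\tau)$ is nondecreasing in $\tau$. Consequently,
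\[
\int_{B(x,r)\setminus D(x,T/2)}e^{2h}\,dz\ge\frac{\pi T^2}4\,m(T/2)\ge\int_{D(x,T/2)}e^{2h}\,dz,
\]
which proves the second claim.
\end{proof}

\begin{prop}\label{prop:mean}
For every small $r$ there is a Borel function $a_r\ge1$ on $U_2$ with
\begin{equation}\label{eq:ar}
\int_{U_2}(a_r-1)\,d\hm^2\le CMr^2
\end{equation}
such that the following holds for almost every $x\in U_2$. If $h$ is subharmonic on $\C$, and finite and continuous at $x$, then
\begin{align}
e^{2h(x)}F(x)&\le a_r(x)\,\frac{A_h(x,r)}{\beta_r(x)},\label{eq:mean}\\
e^{2h(x)}F(x)&\le a_r(x)\,\frac{A_h(x,r)}{\beta_r(x)}\cdot C\exp\Big(-\frac{\pi c^2r^2}{b_{cr}(x)}\Big).\label{eq:thin}
\end{align}
\end{prop}

\begin{proof}
Set $E_s(x):=e_s(x)+2\int_0^se_\tau(x)\,d\tau/\tau$. Then $\int_{U_2}E_s\,d\hm^2\le2Ms^2$. Hence for $\hm^2$-almost every $x$ there is a smallest integer $k=k(x)\ge0$ with $E_{2^{-k}r}(x)\le1$. At good points with this property we define
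\[
q_r(x):=\big(4e^{-\pi/\Lambda}\big)^k\exp\big(E_{2^{-k}r}(x)\big)\ge1,
\]
and we put $q_r:=1$ elsewhere.

By \eqref{eq:growth} we have $A_h(x,2s)\ge e^{\pi/\Lambda}A_h(x,s)$. Use this $k$ times and then apply \eqref{eq:sharp} with $t=2^{-k}r$ and $\epsilon(s)=e_s(x)$. The result is
\begin{equation}\label{eq:q}
e^{2h(x)}F(x)\le q_r(x)\,\frac{A_h(x,r)}{\pi r^2}.
\end{equation}
Where $k(x)=0$ we have $q_r-1\le2E_r$. For $k\ge1$, the set $\{k(x)=k\}$ lies in $\{E_{2^{1-k}r}>1\}$ and so has measure at most $8M4^{-k}r^2$. Thus
\[
\int_{U_2}(q_r-1)\,d\hm^2\le4Mr^2+8eMr^2\sum_{k\ge1}e^{-k\pi/\Lambda}\le CMr^2.
\]

Now define $a_r:=\max\{(1+e_r)q_r,\ q_{cr/2}\}$. Since $1+e_r\le\Lambda/\pi$, inequality \eqref{eq:ar} holds. Since $\beta_r=\pi r^2(1+e_r)$, inequality \eqref{eq:q} implies \eqref{eq:mean}. Finally, \eqref{eq:growth} gives
\[
A_h(x,r)\ge A_h(x,cr)\ge\exp\Big(\frac{\pi c^2r^2}{b_{cr}(x)}\Big)A_h(x,cr/2).
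\]
Together with \eqref{eq:q} for the radius $cr/2$ and with $\beta_r\le\Lambda r^2$, this yields \eqref{eq:thin}.
\end{proof}

\section{A maximum principle at a fixed scale}\label{sec:max}

In this section we compensate the error $a_r$ by a potential whose mass stays bounded as $r\to0$. For $y\in U_1$ set
\[
t_r(y):=\sup\{|z-y|:z\in B(y,cr)\}.
\]
For fixed $r$ this function is bounded away from zero, and it tends to zero uniformly as $r\to0$. We denote by $N_r(\Omega)$ the open $r$-neighborhood of $\Omega$ with respect to $d$.

\begin{prop}\label{prop:max}
For every small $r$ there is a measure $\mu_r$ on $U_1$, of mass at most $CM+Cr\,\hm^2(U_1)$, with the following property. Define
\[
\psi_r(z):=\frac12\int\log\big(|z-y|^2+t_r(y)^2\big)\,d\mu_r(y),\qquad u_r:=\psi_r-\log f-\frac12\log a_r.
\]
Then for every open $\Omega\subset U$ and every harmonic polynomial $h$ we have
\[
\esssup_\Omega\,(u_r+h)\le\esssup_{N_r(\Omega)\setminus\Omega}\,(u_r+h).
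\]
\end{prop}

The function $\psi_r$ is continuous and subharmonic. The proof rests on the following quantitative form of its subharmonicity, which is valid for any finite measure $\mu_r$ on $U_1$.

\begin{lem}\label{lem:gain}
For every $x\in U$ there is a subharmonic function $h_x$ on $\C$, continuous at $x$, such that $h_x(x)=\psi_r(x)$ and
\[
A_{h+\psi_r}(x,r)\ge\Big(1+\frac{\mu_r(B(x,cr))}{164}\Big)A_{h+h_x}(x,r)
\]
for every harmonic polynomial $h$.
\end{lem}

\begin{proof}
Abbreviate $t=t_r(y)$ and define
\[
h_x(z):=\int\Big(\log\big|(z-y)\overline{(x-y)}+t^2\big|-\frac12\log\big(|x-y|^2+t^2\big)\Big)\,d\mu_r(y).
\]
This function is subharmonic, is continuous at $x$, and satisfies $h_x(x)=\psi_r(x)$. Lagrange's identity reads
\[
\big(|z-y|^2+t^2\big)\big(|x-y|^2+t^2\big)=\big|(z-y)\overline{(x-y)}+t^2\big|^2+t^2|z-x|^2.
\]
It shows that
\[
2(\psi_r-h_x)(z)=-\int\log(1-\chi)\,d\mu_r\ge\int\chi\,d\mu_r\ge0,
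\]
where
\[
\chi=\chi(z,y):=\frac{t^2|z-x|^2}{(|z-y|^2+t^2)(|x-y|^2+t^2)}.
\]

Let $T$ be as in Lemma~\ref{lem:circles}, let $y\in B(x,cr)$, and let $|z-x|\ge T/2$. Since $x\in B(y,cr)\subset B(x,2cr)$, we have $|x-y|\le t\le2T\le4|z-x|$. Hence $|z-y|\le5|z-x|$ and $\chi\ge1/82$. Thus $e^{2\psi_r}\ge e^{2h_x}$ everywhere, and
\[
e^{2\psi_r}\ge\Big(1+\frac{\mu_r(B(x,cr))}{82}\Big)e^{2h_x}\qquad\text{outside }D(x,T/2).
\]
The claim follows from Lemma~\ref{lem:circles}, applied to $h+h_x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Set
\[
\eta(x):=\frac1{\pi r^2}\int_{B(x,r)}(a_r-1)\,d\hm^2,\qquad\tilde\eta(y):=\frac1{\pi r^2}\int_{B(y,2r)}(a_r-1)\,d\hm^2.
\]
By \eqref{eq:ar} we have $\eta\le C_0$, with $C_0$ depending only on $M_0$. Choose $\lambda>0$, depending only on $M_0$, so small that the constant $C$ in \eqref{eq:thin} satisfies $C(1+C_0)e^{-\pi c^2/\lambda}\le1/2$. Define a measure on $U_1$ by
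\[
d\mu_r:=\frac{164}{\lambda r^2}\,(\tilde\eta+r^3)\,d\hm^2.
\]
Fubini's theorem, the quadratic area bound and \eqref{eq:ar} give $\int_{U_1}\tilde\eta\,d\hm^2\le CMr^2$. So $\mu_r$ has the required mass.

Consider $w:=e^{2(u_r+h)}=e^{2(h+\psi_r)}F/a_r$. By \eqref{eq:mean} we have $w\le A_{h+\psi_r}(\cdot,r)/\pi r^2$, so $w$ is essentially bounded on $U_1$. Let $x\in U$ be a point at which Proposition~\ref{prop:mean} holds and put $S(x):=\esssup_{B(x,r)}w$. By \eqref{eq:measures},
\begin{equation}\label{eq:AS}
A_{h+\psi_r}(x,r)=\int_{B(x,r)\cap D_0}w\,a_r\,d\hm^2\le S(x)\,\beta_r(x)\,(1+\eta(x)).
\end{equation}

We distinguish two cases. If $b_{cr}(x)\le\lambda r^2$, then \eqref{eq:thin} for the function $h+\psi_r$, together with \eqref{eq:AS}, gives $w(x)\le S(x)/2$.

Suppose now that $b_{cr}(x)>\lambda r^2$. Since $\tilde\eta\ge\eta(x)$ on $B(x,cr)$, we have $\mu_r(B(x,cr))\ge164\,(\eta(x)+r^3)$. Applying \eqref{eq:mean} to $h+h_x$, and then Lemma~\ref{lem:gain} and \eqref{eq:AS}, we obtain
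\[
w(x)\le\frac{A_{h+h_x}(x,r)}{\beta_r(x)}\le\frac{1+\eta(x)}{1+\eta(x)+r^3}\,S(x)\le\frac{1+C_0}{1+C_0+r^3}\,S(x).
\]

Thus there is $\vartheta<1$ with $\esssup_\Omega w\le\vartheta\cdot\esssup_{N_r(\Omega)}w$. The latter supremum is finite, so it must equal the essential supremum of $w$ over $N_r(\Omega)\setminus\Omega$. This completes the proof.
\end{proof}

\section{The logarithm of the conformal factor}\label{sec:limit}

In this section we prove Theorem~\ref{thm:analytic} by letting $r\to0$ in Proposition~\ref{prop:max}. A radius is called dyadic if it is a power of $2$. Choose dyadic $r_j\to0$ such that $\mu_{r_j}$ converges weakly to a measure $\mu$ on $\overline U_1$. Its mass is at most $CM$. Set
\[
\psi(z):=\int\log|z-y|\,d\mu(y).
\]
Since $t_{r_j}\to0$ uniformly, we have $\psi_{r_j}\to\psi$ in $L^1_{\rm loc}$ and, after passing to a subsequence, almost everywhere. For every compact set $K$ we moreover have
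\begin{equation}\label{eq:hartogs}
\limsup_{j\to\infty}\,\max_K\psi_{r_j}\le\max_K\psi.
\end{equation}
Indeed, for fixed $\delta>0$ and large $j$ one may replace $t_{r_j}$ by $\delta$ in the definition of $\psi_{r_j}$ to get an upper bound, and then let $j\to\infty$ and $\delta\to0$.

We use the relaxed upper limit of Barles--Perthame \cite{BP}, defined for $z\in U$ by
\[
u(z):=\lim_{\rho\to0}\ \limsup_{j\to\infty}\ \esssup_{D(z,\rho)}u_{r_j}\in[-\infty,\infty].
\]
This function is upper semicontinuous. By \eqref{eq:ar} we have $a_{r_j}\to1$ almost everywhere, and hence $u\ge\psi-\log f$ almost everywhere. The main point is the opposite inequality.

\begin{prop}\label{prop:upper}
We have $u<\infty$ everywhere in $U$, and $u\le\psi-\log f$ almost everywhere in $U$.
\end{prop}

Before proving the proposition we deduce:

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $\Omega\Subset U$ be a Euclidean disc and $h$ a harmonic polynomial with $u+h<0$ on $\partial\Omega$. By compactness, there is a fixed neighborhood of $\partial\Omega$ on which $u_{r_j}+h<0$ almost everywhere for all large $j$. This neighborhood eventually contains $N_{r_j}(\Omega)\setminus\Omega$. Proposition~\ref{prop:max} therefore gives $u+h\le0$ in $\Omega$.

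Since $u$ is upper semicontinuous, less than $\infty$, and finite almost everywhere, it is subharmonic. By Proposition~\ref{prop:upper} we have $\log f=\psi-u$ almost everywhere in $U$. Thus $\log f$ is locally integrable and
\[
-\Delta\log f=\Delta u-2\pi\mu\qquad\text{on }U.
\]
It follows that $\omega^-(U)\le CM$. By \eqref{eq:V}, the argument applies to every disc $U\Subset D$, so $\omega$ is a signed Radon measure on $D$.
\end{proof}

For the proof of Proposition~\ref{prop:upper} we introduce the averages
\[
F_s(x):=\frac{|B(x,s)|}{\beta_s(x)}.
\]
Inequality \eqref{eq:mean} with $h=0$ says that $F\le a_sF_s$. In particular,
\begin{equation}\label{eq:uF}
u_r\le\psi_r+\tfrac12\log F_r\qquad\text{almost everywhere.}
\end{equation}

\begin{lem}\label{lem:lebesgue}
For almost every $p\in U$ we have $\limsup_{R\to0}\,\sup_{B(p,4R)}F_R\le F(p)$.
\end{lem}

\begin{proof}
For $y\in B(p,4R)$, equation \eqref{eq:measures} gives
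\[
F_R(y)\le F(p)+\frac1{\pi R^2}\int_{B(p,5R)}|F-F(p)|\,d\hm^2.
\]
We show that the last term tends to $0$ for $\hm^2$-almost every $p$. Fix $\delta>0$ and let $Y_i:=\{i\delta\le F<(i+1)\delta\}$. The restriction of $|F-i\delta|\,\hm^2$ to $U_1\setminus Y_i$ is a finite measure. By \cite[2.10.19]{Fed}, its upper $2$-density vanishes at $\hm^2$-almost every point of $Y_i$. At such a point, the quadratic area bound shows that the upper limit of the last term is at most $C\delta$. Now let $\delta\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Integrating $F\le a_{2s}F_{2s}$ over $B(x,s)$ with respect to $\hm^2$ gives
\[
F_s(x)\le\Big(1+\frac1{\pi s^2}\int_{B(x,s)}(a_{2s}-1)\,d\hm^2\Big)\sup_{B(x,s)}F_{2s}.
\]
Let $r<R$ be dyadic and iterate this inequality for $s=r,2r,\dots,R/2$. At the step with radius $s$, the center is at distance less than $s$ from the initial point $x$. Hence
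\begin{equation}\label{eq:iterate}
\log F_r(x)\le\sum_{r\le s\le R/2}\frac1{\pi s^2}\int_{B(x,2s)}(a_{2s}-1)\,d\hm^2+\log\sup_{B(x,R)}F_R.
\end{equation}
Here and below, sums run over dyadic $s$.

Fix $p\in U$ and a dyadic $R$ with $B(p,5R)\Subset U$. Set
\[
\sigma_R(p):=\frac6{\pi R}\sum_{s\le R/2}\frac1s\int_{B(p,4R)}(a_{2s}-1)\,d\hm^2.
\]
This is finite by \eqref{eq:ar}. For each $y$, the set of $t$ with $|d(p,y)-t|<3s$ has length $6s$. Averaging over $t\in(R,2R)$, we therefore find one such $t$ with
\[
\sum_{s\le R/2}\frac1{\pi s^2}\int_{\{|d(p,\cdot)-t|<3s\}}(a_{2s}-1)\,d\hm^2\le\sigma_R(p).
\]
Let $\Omega:=B(p,t)$ and $x\in N_r(\Omega)\setminus\Omega$. Then $t\le d(p,x)<t+r$. So for $s\ge r$ the ball $B(x,2s)$ lies in $\{|d(p,\cdot)-t|<3s\}$, and \eqref{eq:iterate} yields
\[
\log F_r(x)\le\sigma_R(p)+\log\sup_{B(p,4R)}F_R.
\]
We combine this with \eqref{eq:uF}, with Proposition~\ref{prop:max} for $h=0$, and with \eqref{eq:hartogs}. Letting $r=r_j\to0$ we obtain
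\begin{equation}\label{eq:ubound}
u(p)\le\max_{\overline{B(p,3R)}}\psi+\frac12\sigma_R(p)+\frac12\log\sup_{B(p,4R)}F_R.
\end{equation}
Since $F_R\le1/R^2$, this shows $u(p)<\infty$.

By Fubini's theorem, the quadratic area bound and \eqref{eq:ar},
\[
\int_U\sigma_R\,d\hm^2\le\frac CR\sum_{s\le R/2}\frac1s\cdot R^2\cdot s^2\le CR^2.
\]
This is summable over dyadic $R$, so $\sigma_R(p)\to0$ for almost every $p$. Now let $R\to0$ in \eqref{eq:ubound}. The upper semicontinuity of $\psi$ and Lemma~\ref{lem:lebesgue} give $u(p)\le\psi(p)+\frac12\log F(p)$ for almost every $p$, as claimed.
\end{proof}

\section{Identification of the metric}\label{sec:ident}

This section is devoted to the proof of Theorem~\ref{thm:ident}. By Theorem~\ref{thm:analytic}, the function $W=\log f$ is locally a difference of subharmonic functions. The complement of $G$ in $D$ is discrete, and (A) applies on $G$.

\begin{lem}\label{lem:short}
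If $|\omega|(\{z_0\})<\pi/2$, then $d\le d_W$ near $z_0$.
\end{lem}

\begin{proof}
Choose a disc $V$ around $z_0$ of diameter less than $1$ with $m:=\omega^+(V)<\pi/2$. Near $z_0$ we have $W\le{\rm const}-\frac1{2\pi}\int_V\log|z-y|\,d\omega^+(y)$. If $m=0$, then $e^{2W}$ is bounded near $z_0$. Otherwise Jensen's inequality gives
\[
e^{2W(z)}\le{\rm const}\cdot\frac1m\int_V|z-y|^{-1/2}\,d\omega^+(y).
\]
In either case the integrals of $e^{2W}$ over segments near $z_0$ are uniformly bounded.

Let $\sigma$ be such a segment. The representation of $W$ as a potential shows that $W(\cdot+v)\to W$ in $L^1(\sigma)$ as $v\to0$. By uniform integrability, $\int_{\sigma+v}e^W\to\int_\sigma e^W$. For almost every $v$, the endpoints of $\sigma+v$ are at $d$-distance at most $\int_{\sigma+v}e^W$. Since $d$ is continuous, the same holds for $v=0$. The lemma follows because $d_W$ can be computed with polygonal lines.
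\end{proof}

For the opposite inequality we show that each shortcut of size $r$ uses up a definite part of the integral in \eqref{eq:V}.

\begin{lem}\label{lem:long}
For every $\tau\in(0,1)$ there is $\eps>0$ such that $d\le d_W\le(1+\tau)d$ near each point $z_0$ with $|\omega|(\{z_0\})<\eps$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $(1+\delta)^2\le1+\tau^2/256$. Let $\eps=\eps(\delta)$, $V\Subset G$ and $\iota$ be as in Lemma~\ref{lem:bilip}. By Lemma~\ref{lem:short} we may assume $d\le d_W$ on $V$. We identify $V$ with $\iota(V)$; for the rest of this proof, norms, discs and Lebesgue measure refer to these new coordinates. By (A) and \eqref{eq:measures} we have on $V$
\[
d(x,y)\le|x-y|\qquad\text{and}\qquad\hm^2(E)\ge(1+\delta)^{-2}|E|.
\]
By \eqref{eq:V} there is $M$ with $\int_Ve_r\,d\hm^2\le Mr^2$ for small $r$.

Let $V'\Subset V$ be a neighborhood of $z_0$ and let $r$ be small. Call a pair $x,y\in V'$ \emph{bad} if $d(x,y)\le r$ and $|x-y|\ge(1+\tau)r$. Given a bad pair, let $x'\in D(x,\tau r/4)$. Then $B(x',2r)$ contains the two discs
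\[
D(x',2r)\qquad\text{and}\qquad D(y,r-\tau r/4).
\]
Their centers are at Euclidean distance at least $r+3\tau r/4$. So the second disc contains a disc of radius $\tau r/4$ which is disjoint from the first. Hence
\[
e_{2r}(x')\ge\frac{1+\tau^2/64}{(1+\delta)^2}-1\ge\frac{\tau^2}{128}.
\]
The disc $D(x,\tau r/4)$ lies in $B(x,r/4)$ and has $\hm^2$-measure at least $\tau^2r^2/8$. Therefore
\begin{equation}\label{eq:bad}
\int_{B(x,r/4)\cap V}e_{2r}\,d\hm^2\ge2^{-10}\tau^4r^2.
\end{equation}

Two distinct points $p,q$ close to $z_0$ are joined by a $d$-geodesic in $V'$. Subdivide it by points $x_0,\dots,x_n$ into pieces of length $r=d(p,q)/n$. The balls $B(x_i,r/4)$ are pairwise disjoint. By \eqref{eq:bad}, at most $2^{12}M\tau^{-4}$ of the pairs $x_i,x_{i+1}$ are bad, independently of $n$. Since $\max_i|x_i-x_{i+1}|\to0$ as $n\to\infty$, their contribution to $\sum_i|x_i-x_{i+1}|$ tends to zero. Thus
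\[
d_W(p,q)\le|p-q|\le(1+\tau)\,d(p,q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Let $\gamma$ be an injective compact arc in $G$, and let $\tau$ and $\eps$ be as in Lemma~\ref{lem:long}. The arc contains only finitely many points with $|\omega|(\{z\})\ge\eps$. Both $d$ and $d_W$ are continuous on $G$, so deleting these points does not change the length of $\gamma$ in either metric. Hence
\[
\ell_d(\gamma)\le\ell_{d_W}(\gamma)\le(1+\tau)\,\ell_d(\gamma).
\]
As $\tau$ was arbitrary, the two lengths agree. Both metrics are length metrics inducing the topology of $G$, so they agree locally.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $X$ has property (ET) and satisfies \eqref{eq:V}. By Lemma~\ref{lem:quadratic} and Theorem~\ref{thm:chart}, the surface $X$ is covered by conformal charts. Fix one of them. By Theorems~\ref{thm:analytic} and \ref{thm:ident} and by (A), the surface has bounded integral curvature, with curvature measure $\omega=-\Delta W$, near every point of $G$.

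It remains to consider a point $p\in D\setminus G$. The mean of $W$ over $\partial D(p,\rho)$ equals $\big(\frac{\omega(\{p\})}{2\pi}+o(1)\big)\log\frac1\rho$ as $\rho\to0$. Since $e^{2W}$ is integrable, Jensen's inequality shows that $\omega(\{p\})=2\pi$. Choose a disc $V=D(p,\rho)\Subset D$ with $V\setminus\{p\}\subset G$, and let $d_V$ be the length metric on $V$ induced by $d$. Set
\[
W_k(z):=W(z)+\frac1k\log\frac{|z-p|}\rho.
\]
The curvature measures $-\Delta W_k=\omega-\frac{2\pi}k\delta_p$ have uniformly bounded variation on $V$ and no atoms of mass $\ge2\pi$. Let $d_k$ be the metric $d_{W_k}$ on $V$ provided by (A).

Since $W_k\le W$ and $d_k$ is continuous at $p$, Theorem~\ref{thm:ident} implies $d_k\le d_V$. Given $\delta>0$, choose $\rho'<\rho$ such that $\overline{D(p,\rho')}$ has $d_V$-diameter less than $\delta$. Outside this disc we have $e^W\le(\rho/\rho')^{1/k}e^{W_k}$. Consider the parts of a curve before its first and after its last visit to the disc. They show that
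\[
d_V\le\delta+(\rho/\rho')^{1/k}d_k.
\]
Hence $d_k\to d_V$ locally uniformly. By (B), the surface has bounded integral curvature near $p$, again with curvature measure $\omega$.

Conversely, suppose $X$ has bounded integral curvature. Let $K\subset X$ be compact and let $K'$ be a compact neighborhood of $K$. By (C), for small $r$ we have $b_{2r}\le Lr^2$ on $K'$ for some $L$, and $e_r(x)\le\omega^-(B(x,2r))/2\pi$ on $K$. Fubini's theorem gives
\begin{equation}\label{eq:converse}
\int_Ke_r\,d\hm^2\le\frac{L}{2\pi}\,\omega^-(K')\,r^2,
\end{equation}
which is \eqref{eq:V}. By (A) and Lemma~\ref{lem:bilip}, every point outside a countable set has, for each $\delta>0$, a neighborhood which is $(1+\delta)$-biLipschitz to a planar set. The approximate metric derivative of a Sobolev map vanishes almost everywhere on the preimage of a countable set. Almost everywhere else it lies within a factor $1+\delta$ of a Euclidean seminorm for every $\delta$, and is thus Euclidean. So $X$ has property (ET).
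\end{proof}

Corollary~\ref{cor:mm} follows at once, because $e_r\le|1-b_r/\pi r^2|$.

For Theorem~\ref{thm:kappa} we need the following differentiability theorem of Calder\'on--Zygmund type, see \cite{ABC} and \cite{APR}. If $\Delta W$ is a Radon measure, then for almost every $x$ there is a polynomial $P$ of degree at most two with
\begin{equation}\label{eq:taylor}
\int_{D(x,\rho)}|W-P|\,dz=o(\rho^4).
\end{equation}
Moreover, $P(x)=W(x)$, and $\Delta P$ is the density at $x$ of the absolutely continuous part of $\Delta W$.

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Set $\zeta_r:=\max\{b_r-v_\kappa(r),0\}/\pi r^2$. By assumption, $\int_K\zeta_r\,d\hm^2=o(r^2)$ for compact $K$. Recall that
\[
\frac{v_\kappa(r)}{\pi r^2}=1-\frac{\kappa r^2}{12}+O(r^4).
\]
Hence $e_r\le|\kappa|r^2+\zeta_r$ for small $r$, so \eqref{eq:V} holds and $X$ has bounded integral curvature. Fix a conformal chart. By Theorem~\ref{thm:ident} and (A) we now have $\hm^2=e^{2W}dz$ on $D$.

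In \eqref{eq:M} we may take any $M>|\kappa|\hm^2(U')$. So Theorem~\ref{thm:analytic} gives $\omega^-(\overline U)\le C|\kappa|\hm^2(\overline U)$ for all discs $U\Subset D$. The constant is uniform, since $\hm^2(D)<\infty$. By differentiation of measures, $\omega^-$ is absolutely continuous with respect to $\hm^2$. It thus suffices to show that the density $k(x)$ of the absolutely continuous part of $\omega$, taken with respect to $\hm^2$, is at least $\kappa$ almost everywhere.

The function $Z_r:=\zeta_r+2\int_0^r\zeta_s\,ds/s$ has integral $o(r^2)$ over compact sets. Hence, along a suitable sequence $r\to0$, we have $Z_r(x)=o(r^2)$ for almost every $x$. Fix a good point $x$ with this property at which \eqref{eq:taylor} and Lemma~\ref{lem:lebesgue} hold. Then $\Delta P=-k(x)f(x)^2$, so
\[
h(z):=P(z)+\tfrac14k(x)f(x)^2|z-x|^2
\]
is a harmonic polynomial with $e^{2h(x)}F(x)=1$. Apply \eqref{eq:sharp} with $\epsilon(s)=v_\kappa(s)/\pi s^2-1+\zeta_s(x)$. Along our sequence this gives
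\begin{equation}\label{eq:lowerA}
\frac{A_h(x,r)}{\pi r^2}\ge1+\frac{\kappa r^2}6+o(r^2).
\end{equation}

By Lemma~\ref{lem:lebesgue} we have $|B(x,r)|=O(r^2)$. Lemma~\ref{lem:circles} then shows that $B(x,r)$ has Euclidean diameter $O(r)$. Since $x$ is good, $B(x,r)$ differs from $D(x,r/f(x))$ by a set of Lebesgue measure $o(r^2)$. Using $e^{2h}\le e^{2W}+2e^{2h}(h-W)$ and \eqref{eq:taylor} we obtain
\[
A_h(x,r)\le b_r(x)+\frac{k(x)f(x)^4}2\int_{D(x,r/f(x))}|z-x|^2\,dz+o(r^4).
\]
The middle term equals $\pi k(x)r^4/4$. Thus, along our sequence,
\[
\frac{A_h(x,r)}{\pi r^2}\le1-\frac{\kappa r^2}{12}+\frac{k(x)r^2}4+o(r^2).
\]
Comparison with \eqref{eq:lowerA} yields $k(x)\ge\kappa$. This completes the proof.
\end{proof}

We end by showing that the rate in \eqref{eq:V} cannot be relaxed.

\begin{example}\label{ex:sharp}
Let $\varphi\ge0$ be a nonzero smooth function with compact support in $D$, and let $\rho_k>0$ satisfy $\rho_{k+1}\le\rho_k/4$. Let $X$ be the plane with the line element $f|dz|$, where
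\[
f(z):=1+\sum_{k\ge1}\varphi\Big(\frac{z-4\rho_k}{\rho_k}\Big).
\]
Then $X$ is biLipschitz to the Euclidean plane and is Riemannian away from the origin, so it has property {\rm (ET)}. The bumps are disjoint and each carries the same positive total absolute curvature. Hence $X$ does not have bounded integral curvature.

Let $\rho_{k+1}\le r<\rho_k$ and let $e_r^{(k)}$ be the excess of the metric having only the first $k$ bumps. The remaining bumps increase distances, lie in $D(0,5r)$, and add area at most $Lr^2$. Here $L$ denotes constants depending only on $\varphi$. Thus $e_r\le e_r^{(k)}+L\cdot1_{D(0,6r)}$, and the argument for \eqref{eq:converse} gives
\[
\int_Xe_r\,d\hm^2\le L(k+1)\,r^2.
\]
If $\rho_k$ decays fast enough, then $k=k(r)$ tends to infinity more slowly than any prescribed function as $r\to0$.
\end{example}

\end{document}
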